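\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Hol}{Hol}

\numberwithin{equation}{section}

\begin{document}

\title[Brown--Halmos theorems for rough symbols]{Brown--Halmos Theorems for Rough Symbols on the Bergman Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study products of Toeplitz operators on the Bergman space whose symbols are arbitrary bounded functions. We show that if $T_FT_G$ is a finite rank perturbation of a Toeplitz operator, then either $G$ is holomorphic or the Bergman projection of $F$ is the quotient of two holomorphic functions in the Zygmund class. Every Zygmund function occurs in this way. We also treat finite sums of products and commutators. It follows that for all $F$ in an open dense subset of $L^\infty$, described by an explicit condition, the three theorems of Brown and Halmos on products, zero products and commutators hold on the Bergman space, modulo finite rank operators and with no restriction on the second symbol.
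\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the unit disk, $\T$ for its boundary and $dA$ for area measure of total mass one. The holomorphic functions on $\D$ form the space $\Hol(\D)$, and $A^2=\Hol(\D)\cap L^2(\D,dA)$ is the Bergman space. For $\varphi\in L^1=L^1(\D,dA)$ put
\[
P\varphi(z)=\int_\D\frac{\varphi(w)}{(1-z\bar w)^2}\,dA(w),\qquad z\in\D.
\]
On $L^2$ this is the orthogonal projection onto $A^2$. The Toeplitz operator $T_\varphi u=P(\varphi u)$ is defined on the polynomials $\C[z]$, and it is bounded on $A^2$ when $\varphi\in L^\infty$. General references are \cite{Duren,Zhu}.

Brown and Halmos \cite{BH} proved three theorems about Toeplitz operators with bounded symbols on the Hardy space. The product $T_FT_G$ is a Toeplitz operator only if $\bar F$ or $G$ is holomorphic. It is zero only if one of the symbols is zero. If neither $F$ nor $\bar F$ is holomorphic, then $T_G$ commutes with $T_F$ only if $G=aF+b$. The first and third statements are false on the Bergman space. Indeed, Ahern \cite{Ahern} found the identity $T_zT_{\bar z^2z}=T_{2|z|^2-1}$, and any two Toeplitz operators with radial symbols commute. The second statement is recorded as an open problem in \cite{Qin,WZ}.

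The known substitutes assume that the symbols have a special form. Products with two harmonic symbols were studied by Ahern and \v{C}u\v{c}kovi\'c \cite{AC} and by Ahern \cite{Ahern}. Their finite rank perturbations were studied by Guo, Sun and Zheng \cite{GSZ} and by Ding, Qin and Zheng \cite{DQZ}; see also Rao \cite{Rao}. Quasihomogeneous symbols were treated in \cite{LSZ}. Zero products are understood when all symbols but one are radial \cite{Le}, and, by recent work of Wang and Zhao \cite{WZ}, when all symbols are harmonic and continuous up to the boundary. The commuting problem was solved for two harmonic symbols in \cite{AxC}, and for a holomorphic or radial $F$ and an arbitrary $G$ in \cite{ACR,CR}. Further cases are in \cite{LTik}. Our starting point is the paper of Le and Thilakarathna \cite{LT}, which asks when $\sum_j T_{F_j}T_{G_j}$ is a finite rank perturbation of a Toeplitz operator. They answered the question for polynomials in $z$ and $\bar z$, and for related sums of quasihomogeneous functions, and left the case of general symbols open.

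In the present paper no special form is assumed. We show that a nontrivial identity forces the function $PF=T_F1$ to be regular at the boundary. Symbols without this regularity, which are the typical ones, obey the theorems of Brown and Halmos.

\begin{remark}\label{R:rank}
As in \cite{LT}, the rank of $S=\sum_jT_{F_j}T_{G_j}-T_H$, with $F_j,G_j\in L^\infty$ and $H\in L^1$, means the dimension of $S(\C[z])$. It equals the rank of the matrix with entries $\sum_j\langle T_{F_j}T_{G_j}z^k,z^l\rangle-\int Hz^k\bar z^l\,dA$. Hence $S^\dagger=\sum_jT_{\bar G_j}T_{\bar F_j}-T_{\bar H}$ has the same rank as $S$. Each result below therefore has a mirror image, in which $(F_j,G_j)$ is replaced by $(\bar G_j,\bar F_j)$. Symbols that agree almost everywhere are identified.
\end{remark}

The Zygmund class $\Lambda_*$ consists of those $f\in\Hol(\D)$ for which $(1-|z|)f''(z)$ is bounded. Its members are H\"older continuous on $\overline\D$ with every exponent less than one.

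\begin{theoremA}
Let $F_j,G_j\in L^\infty$ for $1\le j\le N$ and let $H\in L^1$. If $\sum_{j=1}^NT_{F_j}T_{G_j}-T_H$ has finite rank, then one of the following holds.
\begin{enumerate}[(a)]
\item All the $G_j$ are holomorphic and $H=\sum_{j=1}^NF_jG_j$.
\item There are $c_1,\ldots,c_N\in\Hol(\D)\cap C^2(\overline\D)$, not all zero, such that $\sum_{j=1}^Nc_j\,PF_j$ belongs to $\Lambda_*$.
\end{enumerate}
\end{theoremA}

When $N=1$, alternative (b) implies that $PF_1$ extends continuously to $\T$ outside a closed set of length zero. The class $\Lambda_*$ is the right one: every $f\in\Lambda_*$ equals $PF$ for a bounded $F$ such that $T_FT_{\bar z}$ is a Toeplitz operator (Example \ref{E:sharpA}).

\begin{definition}
A subset of $\T$ is \emph{thick} if its closure has positive length. For $F\in L^\infty$ let $R(F)$ be the set of $\zeta\in\T$ such that $(1-r)(PF)''(r\zeta)$ is unbounded on $0\le r<1$. We call $F$ \emph{rough} if $R(F)$ is thick.
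\end{definition}

For instance, $F$ is rough if $PF$ fails to have a finite radial limit at each point of a dense subset of some arc. Our second result solves the problem for two products when the two outer symbols below are rough. The other symbols are arbitrary.

\begin{theoremB}
Let $F_1,F_2,G_1,G_2\in L^\infty$ and $H\in L^1$, and assume that $F_1$ and $\bar G_2$ are rough. Then $T_{F_1}T_{G_1}-T_{F_2}T_{G_2}-T_H$ has finite rank if and only if there are a constant $a$ and bounded holomorphic functions $f,g$ such that
\[
G_1=aG_2+g,\qquad F_2=aF_1+\bar f,\qquad H=F_1g-\bar fG_2.
\]
In that case the operator is zero.
\end{theoremB}

\begin{corollaryC}
Let $F\in L^\infty$ be rough. The following hold for all $G\in L^\infty$ and $H\in L^1$.
\begin{enumerate}[(a)]
\item $T_FT_G-T_H$ has finite rank if and only if $G$ is holomorphic and $H=FG$.
\item $T_FT_G$ has finite rank if and only if $G=0$.
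\item If $\bar F$ is also rough, then $T_FT_G-T_GT_F-T_H$ has finite rank if and only if $G=aF+b$ for some constants $a,b$ and $H=0$.
\end{enumerate}
\end{corollaryC}

The symbols $F$ for which both $F$ and $\bar F$ are rough contain an open dense subset of $L^\infty$ and a residual subset of $C(\overline\D)$. For these symbols, part (c) gives a strong form of the conclusion predicted by the bicommutant conjecture of Louhichi and Rao \cite{LR}. Parts (a) and (b) also hold for a residual subset of each space $C^k(\overline\D)$.

We do not settle the three problems for all bounded symbols. Our results give no information when every $P(Fq)$ and $P(\bar Gq)$, $q\in\C[z]$, is smooth up to the boundary, as happens for compactly supported symbols. Products of three or more operators are not considered.

Our method uses neither the Berezin transform nor the Mellin transform. If a polynomial $u$ vanishes to high order at $\zeta\in\T$, then $T_Hu$ is regular at $\zeta$ for every $H\in L^1$. The function $T_Gu$ is regular there too, but it need not vanish, and so $T_FT_Gu$ inherits the singularity of $PF$. Pointwise expansions of this kind go back to Calder\'on and Zygmund \cite{CZ}. Boundary test functions were applied to zero products by Choe and Koo \cite{CK}. The step from the boundary to the interior rests on the finite rank theorem of Luecking \cite{Luecking}, as extended by Alexandrov and Rozenblum \cite{AR}. Hardy space models for our statements are found in \cite{ACS,Stroethoff}.

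Section 2 contains the proof of Theorem A and of parts (a) and (b) of Corollary C. In Section 3 we compare two different boundary points and prove Theorem B and part (c). Section 4 extends the product theorem to singularities of higher order. Section 5 gives examples, proves the assertions about typical symbols, and shows that the Zygmund threshold is sharp in both theorems.

\section{Products with arbitrary bounded symbols}

For $m\ge2$ and $\zeta\in\T$, define the vector space
\[
Z_m(\zeta)=\Big\{f\in\Hol(\D):\ \sup_{0\le r<1}(1-r)|f^{(m)}(r\zeta)|<\infty\Big\}.
\]
Thus $\zeta\in R(F)$ if and only if $PF\notin Z_2(\zeta)$. If $f\in Z_m(\zeta)$, then two integrations show that $f^{(m-2)}$ has a finite radial limit at $\zeta$.

We shall use the inequalities
\begin{equation}\label{Eq:elementary}
|w-z|\le|1-z\bar w|,\qquad |w-\zeta|=|1-\zeta\bar w|\le2|1-r\zeta\bar w|,
\end{equation}
valid for $z,w\in\overline\D$, $\zeta\in\T$ and $0\le r<1$. We also use the standard estimate (see \cite[Chapter 3]{Zhu})
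\begin{equation}\label{Eq:FR}
\int_\D\frac{dA(w)}{|1-z\bar w|^{2+t}}\le\frac{C_t}{(1-|z|)^t},\qquad t>0.
\end{equation}

\begin{lemma}\label{L:vanishing}
Let $m\ge2$ and $\zeta\in\T$. Suppose that $\varphi$ is measurable and
\[
|\varphi(w)|\le M|w-\zeta|^{m-1}+|w-\zeta|^{m+1}\psi(w),
\]
where $M\geq 0$ and $0\le\psi\in L^1$. Then $(1-r)|(P\varphi)^{(m)}(r\zeta)|\le C_m(M+\|\psi\|_1)$ for $0\le r<1$. In particular, $P\varphi\in Z_m(\zeta)$.
\end{lemma}

\begin{proof}
Differentiation under the integral sign gives
\begin{equation}\label{Eq:derivative}
(P\varphi)^{(m)}(z)=(m+1)!\int_\D\frac{\bar w^m\varphi(w)}{(1-z\bar w)^{m+2}}\,dA(w).
\end{equation}
By \eqref{Eq:elementary}, at $z=r\zeta$ the integrand is at most
\[
\frac{2^{m-1}M}{|1-r\zeta\bar w|^3}+\frac{2^{m+1}\psi(w)}{1-r}
\]
in modulus. Now apply \eqref{Eq:FR}.
\end{proof}

Let $G\in L^\infty$, and let the polynomial $u$ have a zero of order at least $m+2$ at $\zeta\in\T$. We put
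\begin{equation}\label{Eq:tk}
t_k(G,u,\zeta)=(k+1)\int_\D\frac{\bar w^kG(w)u(w)}{(1-\zeta\bar w)^{k+2}}\,dA(w),\qquad0\le k\le m.
\end{equation}
The integrands are bounded. The next lemma says that these numbers are the Taylor coefficients of $T_Gu$ at $\zeta$.

\begin{lemma}\label{L:Taylor}
Let $G\in L^\infty$, $\zeta\in\T$ and $u=(z-\zeta)^{m+2}p$ with $p\in\C[z]$. Then
\[
T_Gu(z)=\sum_{k=0}^mt_k(G,u,\zeta)(z-\zeta)^k+(z-\zeta)^{m+1}h(z),
\]
where $h\in A^2$. The numbers $|t_k(G,u,\zeta)|$ and $\|h\|_2$ are at most $C_m\|G\|_\infty\|p\|_\infty$.
\end{lemma}

\begin{proof}
Put $x=(z-\zeta)\bar w/(1-\zeta\bar w)$, so that $1-z\bar w=(1-\zeta\bar w)(1-x)$. Summing the first $m+1$ terms of the power series of $(1-x)^{-2}$, we obtain the identity
\[
\frac1{(1-z\bar w)^2}=\sum_{k=0}^m\frac{(k+1)x^k}{(1-\zeta\bar w)^2}+\frac{(m+2)x^{m+1}-(m+1)x^{m+2}}{(1-z\bar w)^2}.
\]
Multiply by $G(w)u(w)$ and integrate. This gives the expansion, with
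\[
h=(m+2)P\varphi_{m+1}-(m+1)(z-\zeta)P\varphi_{m+2},\qquad \varphi_k(w)=\frac{\bar w^kG(w)u(w)}{(1-\zeta\bar w)^k}.
\]
The functions $\varphi_{m+1},\varphi_{m+2}$ and the integrands in \eqref{Eq:tk} are bounded by $C_m\|G\|_\infty\|p\|_\infty$. Since $P$ is a contraction on $L^2$, the estimates follow.
\end{proof}

The following proposition is the basis of all our results. It eliminates the unknown symbol $H$.

\begin{proposition}\label{P:key}
Let $S=\sum_{j=1}^NT_{F_j}T_{G_j}-T_H$, where $F_j,G_j\in L^\infty$ and $H\in L^1$. Let $m\ge2$ and $\zeta\in\T$, and suppose that $Su=0$, where $u=(z-\zeta)^{m+2}p$ and $p\in\C[z]$. Put
\[
q_j(z)=\sum_{k=0}^{m-2}t_k(G_j,u,\zeta)(z-\zeta)^k,\qquad f=\sum_{j=1}^NP(F_jq_j).
\]
Then $f\in Z_m(\zeta)$. Moreover, $(1-r)|f^{(m)}(r\zeta)|\le C\|p\|_\infty$, with $C$ independent of $r$, $\zeta$ and $p$.
\end{proposition}

\begin{proof}
The equation $Su=0$ says that $f=P\varphi$, where
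\[
\varphi=Hu-\sum_{j=1}^NF_j\cdot(T_{G_j}u-q_j).
\]
We have $|Hu|\le2\|p\|_\infty|w-\zeta|^{m+1}|H|$. By Lemma \ref{L:Taylor},
\[
|T_{G_j}u-q_j|\le C\|p\|_\infty|w-\zeta|^{m-1}+|w-\zeta|^{m+1}|h_j|
\]
with $\|h_j\|_1\le\|h_j\|_2\le C\|p\|_\infty$. So Lemma \ref{L:vanishing} applies to $\varphi$.
\end{proof}

For $m=2$ the polynomials $q_j$ are constants, and the conclusion reads
\begin{equation}\label{Eq:key2}
\sum_{j=1}^Nt_0(G_j,u,\zeta)\,PF_j\in Z_2(\zeta).
\end{equation}

We now let $\zeta$ vary. For $G\in L^\infty$, $K\ge2$ and $p\in\C[z]$, define
\[
\Gamma_{G,K}\,p(z)=\int_\D\frac{(w-z)^K}{(1-z\bar w)^2}\,G(w)p(w)\,dA(w),\qquad z\in\overline\D.
\]
Up to sign, $\Gamma_{G,K}$ is the $K$-fold commutator of $T_G$ with $T_z$. By \eqref{Eq:elementary}, the $z$-derivatives of the kernel of order at most $K-2$ are bounded. Dominated convergence then shows that $\Gamma_{G,K}\,p\in\Hol(\D)\cap C^{K-2}(\overline\D)$. Note that
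\begin{equation}\label{Eq:Gamma}
t_0\big(G,(z-\zeta)^Kp,\zeta\big)=\Gamma_{G,K}\,p(\zeta),\qquad\zeta\in\T.
\end{equation}

We need the following theorem, due to Luecking \cite{Luecking} for measures and to Alexandrov and Rozenblum \cite{AR} in general. See also \cite[Section 4]{Rozenblum}.

\begin{theorem}\label{T:Luecking}
Let $\nu$ be a compactly supported distribution on $\C$. If the matrix $\big(\nu(w^k\bar w^l)\big)_{k,l\ge0}$ has finite rank, then the support of $\nu$ is finite. In particular, if $\varphi\in L^1$ and $T_\varphi$ has finite rank, then $\varphi=0$.
\end{theorem}

\begin{lemma}\label{L:holomorphic}
Let $G\in L^\infty$, $K\ge2$, and let $E\subset\T$ be thick. If $\Gamma_{G,K}\,p$ vanishes on $E$ for all $p$ in a subspace of $\C[z]$ of finite codimension, then $G$ is holomorphic.
\end{lemma}

\begin{proof}
A function in the disk algebra that vanishes on a thick set is zero. Hence $\Gamma_{G,K}$ has finite rank. For $l\ge0$, the coefficient of $z^{l+K-1}$ in $(w-z)^K(1-z\bar w)^{-2}$ is
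\[
\sum_{i=0}^K\binom Ki(-1)^i(l+K-i)\,w^{K-i}\bar w^{\,l+K-i-1}=\dbar\big[(|w|^2-1)^K\bar w^l\big].
\]
Define a distribution on $\C$, supported in $\overline\D$, by
\[
\nu(\psi)=\int_\D G\;\dbar\big[(|w|^2-1)^K\psi\big]\,dA.
\]
Then $\nu(w^k\bar w^l)$ is the coefficient of $z^{l+K-1}$ in $\Gamma_{G,K}(z^k)$, so these moments form a matrix of finite rank. By Theorem \ref{T:Luecking}, $\nu$ has finite support. In $\D$, the distribution $\nu$ is a nonzero constant multiple of $(1-|w|^2)^K\dbar G$. By Weyl's lemma, $G$ is holomorphic outside a finite set. As $G$ is bounded, its singularities are removable.
\end{proof}

For an operator $S$ of finite rank we write
\[
\cN=\{u\in\C[z]:Su=0\},\qquad\cN_K=\{p\in\C[z]:z^ip\in\cN\text{ for }0\le i\le K\}.
\]
Both spaces have finite codimension. If $p\in\cN_K$, then $(z-\zeta)^Kp\in\cN$ for every $\zeta$.

\begin{proof}[Proof of Theorem A]
Let $S=\sum_jT_{F_j}T_{G_j}-T_H$. If every $G_j$ is holomorphic, then $S$ is the Toeplitz operator with symbol $\sum_jF_jG_j-H$, and Theorem \ref{T:Luecking} gives (a).

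Otherwise, Lemma \ref{L:holomorphic} provides $p\in\cN_4$ such that the functions $c_j=\Gamma_{G_j,4}\,p$ are not all zero. They belong to $\Hol(\D)\cap C^2(\overline\D)$. Put $f_j=PF_j$. By Proposition \ref{P:key} and \eqref{Eq:Gamma},
\begin{equation}\label{Eq:pointwise}
\Big|\sum_jc_j(\zeta)f_j''(r\zeta)\Big|\le\frac C{1-r}\qquad\text{for all }\zeta\in\T,\ 0\le r<1.
\end{equation}
By \eqref{Eq:FR} and \eqref{Eq:derivative}, we have $|f_j(z)|+|f_j'(z)|\le C(1-|z|)^{-1}$ and $|f_j''(z)|\le C(1-|z|)^{-2}$. Also $|c_j(r\zeta)-c_j(\zeta)|\le C(1-r)$. Therefore
\begin{equation}\label{Eq:freeze}
\big|(c_jf_j)''(r\zeta)-c_j(\zeta)f_j''(r\zeta)\big|\le\frac C{1-r}.
\end{equation}
Together, \eqref{Eq:pointwise} and \eqref{Eq:freeze} show that $\sum_jc_jf_j\in\Lambda_*$.
\end{proof}

\begin{proof}[Proof of Corollary C(a) and (b)]
Suppose that $T_FT_G-T_H$ has finite rank. If $c\cdot PF\in\Lambda_*$ for some $c\in\Hol(\D)\cap C^2(\overline\D)$, then \eqref{Eq:freeze} gives $c(\zeta)PF\in Z_2(\zeta)$ for every $\zeta$. So $c$ vanishes on the thick set $R(F)$, and $c=0$. By Theorem A, $G$ is holomorphic and $H=FG$. The converse is clear.

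When $H=0$ we get $FG=0$ with $G$ holomorphic. A rough symbol is not zero, so $G=0$.
\end{proof}

\section{Commutators and sums of two products}

Throughout this section,
\[
S=T_{F_1}T_{G_1}-T_{F_2}T_{G_2}-T_H
\]
has finite rank $n$, where $F_j,G_j\in L^\infty$ and $H\in L^1$. We write $k_\zeta(w)=(1-\bar\zeta w)^{-2}$.

For each $\zeta\in R(F_1)$, choose a linear functional $\sigma_\zeta$ on $\Hol(\D)$ that vanishes on $Z_2(\zeta)$ and satisfies $\sigma_\zeta(PF_1)=1$. No continuity is required. Put $a(\zeta)=\sigma_\zeta(PF_2)$. Applying $\sigma_\zeta$ to \eqref{Eq:key2}, we find that
\begin{equation}\label{Eq:a}
\int_\D\big(G_1-a(\zeta)G_2\big)\,u\,\overline{k_\zeta}\,dA=0
\end{equation}
for all $u\in\cN$ having a zero of order at least four at $\zeta$. The next lemma turns this into information at the other points of $\T$.

\begin{lemma}\label{L:twopoint}
Let $\zeta_0,\ldots,\zeta_n$ be distinct points of $R(F_1)$. There are constants $\lambda_0,\ldots,\lambda_n$, not all zero, such that the rational functions
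\begin{equation}\label{Eq:alphabeta}
\alpha=\sum_{i=0}^n\lambda_ik_{\zeta_i},\qquad\beta=\sum_{i=0}^n\lambda_i\overline{a(\zeta_i)}\,k_{\zeta_i}
\end{equation}
satisfy
\[
\alpha(\eta)P\bar G_1-\beta(\eta)P\bar G_2\in Z_2(\eta)\qquad\text{for all }\eta\in\T\setminus\{\zeta_0,\ldots,\zeta_n\}.
\]
\end{lemma}

\begin{proof}
Let $\omega(w)=\prod_i(w-\zeta_i)^4$. By \eqref{Eq:a}, the $n+1$ linear functionals
\[
p\mapsto\int_\D\big(G_1-a(\zeta_i)G_2\big)\,\omega p\,\overline{k_{\zeta_i}}\,dA,\qquad0\le i\le n,
\]
vanish on $\{p\in\C[z]:\omega p\in\cN\}$. This subspace has codimension at most $n$, so the functionals are linearly dependent. Denote the coefficients of a nontrivial relation by $\bar\lambda_i$. Then $\int(G_1\bar\alpha-G_2\bar\beta)\omega p\,dA=0$ for every polynomial $p$, that is,
\[
P\big(\bar G_1\,\alpha\bar\omega-\bar G_2\,\beta\bar\omega\big)=0.
\]
The functions $\alpha\bar\omega$ and $\beta\bar\omega$ are bounded on $\D$ and smooth near $\eta$. On $\D$, each of them therefore differs from its value at $\eta$ by at most $C|w-\eta|$. Lemma \ref{L:vanishing} with $m=2$ now gives
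\[
\overline{\omega(\eta)}\,\big(\alpha(\eta)P\bar G_1-\beta(\eta)P\bar G_2\big)\in Z_2(\eta).
\]
Since $\omega(\eta)\ne0$, the lemma follows.
\end{proof}

For a single product, the lemma already gives a result that needs only finitely many singular points.

\begin{proposition}\label{P:few}
Let $F,G\in L^\infty$ and $H\in L^1$, and suppose that $T_FT_G-T_H$ has finite rank $n$. If $R(F)$ has more than $n$ points, then $R(\bar G)$ is finite. If $T_FT_G=T_H$ and $\zeta\in R(F)$, then $R(\bar G)\subset\{\zeta\}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:twopoint} with $F_1=F$, $G_1=G$ and $F_2=G_2=0$. Every point of $R(\bar G)$ is one of the $\zeta_i$ or a zero of the nonzero rational function $\alpha$. When $n=0$, the function $\alpha=\lambda_0k_{\zeta_0}$ has no zeros on $\T$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If the three identities hold, then
\[
T_{F_1}T_{G_1}=aT_{F_1}T_{G_2}+T_{F_1g},\qquad T_{F_2}T_{G_2}=aT_{F_1}T_{G_2}+T_{\bar fG_2},
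\]
and so $S=0$.

Conversely, suppose that $S$ has finite rank $n$. For $\eta\in R(\bar G_2)$, choose a linear functional $\tau_\eta$ on $\Hol(\D)$ that vanishes on $Z_2(\eta)$ and satisfies $\tau_\eta(P\bar G_2)=1$. Put $b(\eta)=\tau_\eta(P\bar G_1)$. We apply \eqref{Eq:key2} to $S^\dagger$ and then apply $\tau_\eta$. This gives
\begin{equation}\label{Eq:b}
\int_\D\big(\bar F_2-b(\eta)\bar F_1\big)\,v\,\overline{k_\eta}\,dA=0
\end{equation}
for all polynomials $v$ with $S^\dagger v=0$ that have a zero of order at least four at $\eta$.

We claim that $a$ and $b$ are constant outside finite sets. Take any $n+1$ distinct points $\zeta_i\in R(F_1)$, and let $\alpha,\beta$ be given by Lemma \ref{L:twopoint}. Applying $\tau_\eta$ to the conclusion of that lemma, we obtain $\alpha(\eta)b(\eta)=\beta(\eta)$. Hence the rational function $\rho=\beta/\alpha$ agrees with $b$ at all but finitely many points of the infinite set $R(\bar G_2)$. This property determines $\rho$. In particular, $\rho$ does not depend on the choice of the points $\zeta_i$.

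Choose $i$ with $\lambda_i\ne0$. By \eqref{Eq:alphabeta}, the function $\beta-\overline{a(\zeta_i)}\,\alpha$ is holomorphic near $\zeta_i$, while $\alpha$ has a double pole there. Consequently $\rho$ is holomorphic near $\zeta=\zeta_i$, and
\begin{equation}\label{Eq:rho}
\rho(\zeta)=\overline{a(\zeta)},\qquad\rho'(\zeta)=0.
\end{equation}
Thus any $n+1$ points of $R(F_1)$ include one at which \eqref{Eq:rho} holds. In other words, \eqref{Eq:rho} holds at all but at most $n$ points of $R(F_1)$. Since $R(F_1)$ is infinite, the rational function $\rho'$ is zero. Write $\rho\equiv\bar a$ with $a\in\C$. Then $a(\zeta)=a$ on $R(F_1)$ and $b(\eta)=\bar a$ on $R(\bar G_2)$, with finitely many exceptions. This proves the claim.

A thick set remains thick when finitely many points are removed. By \eqref{Eq:a} and \eqref{Eq:Gamma}, there is therefore a thick set on which $\Gamma_{G_1-aG_2,4}\,p$ vanishes for all $p\in\cN_4$. Lemma \ref{L:holomorphic} shows that $g=G_1-aG_2$ is holomorphic. In the same way, \eqref{Eq:b} shows that $f=\bar F_2-\bar a\bar F_1$ is holomorphic. Now $S$ is the Toeplitz operator with symbol $F_1g-\bar fG_2-H$, and this symbol is zero by Theorem \ref{T:Luecking}.
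\end{proof}

\begin{proof}[Proof of Corollary C(c)]
Apply Theorem B with $F_1=G_2=F$ and $F_2=G_1=G$. If the operator has finite rank, then $G-aF=g=\bar f$ is both holomorphic and conjugate holomorphic. It is therefore a constant $b$, and $H=Fb-bF=0$. The converse is clear.
\end{proof}

\section{Symbols of finite smoothness}

So far we have used Proposition \ref{P:key} only with $m=2$. Larger values of $m$ detect weaker singularities. For $F\in L^\infty$ and $m\ge2$, let $R_m(F)$ be the set of $\zeta\in\T$ such that $P(Fq)\notin Z_m(\zeta)$ for every polynomial $q$ with $q(\zeta)\ne0$. Lemma \ref{L:vanishing} shows that $R_2(F)=R(F)$.

\begin{theorem}\label{T:higher}
Suppose that $F\in L^\infty$ and that $R_m(F)$ is thick for some $m\ge2$. Then parts (a) and (b) of Corollary C hold for $F$.
\end{theorem}

\begin{proof}
Let $T_FT_G-T_H$ have finite rank, and let $p\in\cN_{m+2}$ and $\zeta\in R_m(F)$. Proposition \ref{P:key} and \eqref{Eq:Gamma} give a polynomial $q$ with $P(Fq)\in Z_m(\zeta)$ and $q(\zeta)=\Gamma_{G,m+2}\,p(\zeta)$. Hence $\Gamma_{G,m+2}\,p$ vanishes on $R_m(F)$. By Lemma \ref{L:holomorphic}, $G$ is holomorphic. The remaining assertions follow from Theorem \ref{T:Luecking} as before.
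\end{proof}

In two basic cases the condition involves only the function $PF$.

\begin{proposition}\label{P:Rm}
Suppose either that $F\in C^{m-2}(\overline\D)$, or that $F$ is bounded and harmonic. If $PF\notin Z_m(\zeta)$, then $\zeta\in R_m(F)$.
\end{proposition}

\begin{proof}
Let $q\in\C[z]$ satisfy $q(\zeta)\ne0$ and $P(Fq)\in Z_m(\zeta)$. We must show that $PF\in Z_m(\zeta)$.

In the first case, Taylor's formula expresses $F\cdot(q-q(\zeta))$ as a polynomial in $w,\bar w$ plus a term that is $O(|w-\zeta|^{m-1})$. The projection of the former is a polynomial, and the projection of the latter lies in $Z_m(\zeta)$ by Lemma \ref{L:vanishing}. Hence $q(\zeta)PF\in Z_m(\zeta)$.

In the second case, write $F=f+\bar g$ with $f,g\in A^2$ and $g(0)=0$. Then $PF=f$, and $P(Fq)-fq$ is a polynomial. So $fq\in Z_m(\zeta)$. By integration, all derivatives of $fq$ of order at most $m$ are $O((1-r)^{-1})$ along the radius to $\zeta$. Since $1/q$ is holomorphic near $\zeta$, the Leibniz rule gives $f\in Z_m(\zeta)$.
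\end{proof}

In particular, let $F$ be bounded and harmonic, and suppose that $T_FT_G$ is a finite rank perturbation of a Toeplitz operator for some bounded $G$ that is not holomorphic. Then every derivative of $PF$ has finite radial limits almost everywhere.

For general $F$, smoothness of all orders can fail only when $T_G$ solves a linear differential equation. By a differential operator we mean here an operator $\sum_{k=0}^db_k(z)\,d^k/dz^k$ with $b_k\in\Hol(\D)$.

\begin{theorem}\label{T:dichotomy}
Let $F,G\in L^\infty$ and $H\in L^1$. If $T_FT_G-T_H$ has finite rank, then one of the following holds.
\begin{enumerate}[(a)]
\item There are differential operators $L\ne0$ and $M$ such that $LT_G-M$ has finite rank on $\C[z]$.
\item For each $m\ge2$ there is a closed set $E\subset\T$ of length zero such that $P(Fq)\in Z_m(\zeta)$ for all $q\in\C[z]$ and all $\zeta\in\T\setminus E$.
\end{enumerate}
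\end{theorem}

\begin{proof}
Fix $m\ge2$ and put $K=m+2$. Choose linearly independent $u_1,\ldots,u_K\in\cN$. Their Wronskian $W$ is a nonzero polynomial. For $u\in\cN$ and $a\in\overline\D$, let $u^a(w)$ be the determinant whose first row is $(u(w),u_1(w),\ldots,u_K(w))$ and whose other rows are $(u^{(k)}(a),u_1^{(k)}(a),\ldots,u_K^{(k)}(a))$, $0\le k<K$. Expansion along the first row gives
\begin{equation}\label{Eq:ua}
u^a=W(a)\,u+\sum_{i=1}^K(M_iu)(a)\,u_i,
\end{equation}
where the $M_i$ are differential operators independent of $u$. Thus $u^a\in\cN$. Moreover, $u^a(w)$ is $(w-a)^K$ times a polynomial in $a$ and $w$.

Let $J_u(a)\in\C^{m-1}$ be the vector with entries
\[
(k+1)\int_\D\frac{\bar w^kG(w)u^a(w)}{(1-a\bar w)^{k+2}}\,dA(w),\qquad0\le k\le m-2.
\]
By \eqref{Eq:elementary}, $J_u$ is holomorphic on $\D$ and continuous on $\overline\D$. Its entries are $(T_Gu^a)^{(k)}(a)/k!$ when $a\in\D$, and $t_k(G,u^a,a)$ when $a\in\T$.

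Suppose first that $\Delta=\det(J_{v_1},\ldots,J_{v_{m-1}})$ is not identically zero for some $v_1,\ldots,v_{m-1}\in\cN$. The zero set $E$ of $\Delta$ on $\T$ is closed and has length zero. For $\zeta\in\T\setminus E$, the vectors $J_{v_i}(\zeta)$ span $\C^{m-1}$. Proposition \ref{P:key} then shows that $P(Fq)\in Z_m(\zeta)$ whenever $\deg q\le m-2$. By Lemma \ref{L:vanishing}, the same is true when $(z-\zeta)^{m-1}$ divides $q$. So the assertion in (b) holds for this $m$.

Otherwise the vectors $J_u$, $u\in\cN$, span a proper subspace over the field of meromorphic functions on $\D$. Clearing denominators in a linear relation, we obtain a nonzero differential operator $L_0$ such that $(L_0T_Gu^a)(a)=0$ for all $u\in\cN$ and $a\in\D$. By \eqref{Eq:ua},
\[
W\cdot L_0T_Gu+\sum_{i=1}^K(L_0T_Gu_i)\cdot M_iu=0,\qquad u\in\cN.
\]
Since $\cN$ has finite codimension, (a) holds with $L=WL_0$.
\end{proof}

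The symbol $G=\bar z$ satisfies (a), because $(z\frac d{dz}+2)T_{\bar z}=\frac d{dz}$. Example \ref{E:sharpA} below shows that alternative (a) cannot be omitted.

\section{Examples}

We begin with explicit symbols to which our results apply.

\begin{example}\label{E:lacunary}
For $s\ge0$ let $f_s(z)=\sum_{n\ge0}2^{-ns}z^{2^n}$. Let $D$ be the dense subset of $\T$ formed by the roots of unity whose order is a power of two. If $\zeta\in D$, then all but finitely many terms in the series for $\zeta^mf_s^{(m)}(r\zeta)$ are positive. Keeping only the $n$th of them, we get
\begin{equation}\label{Eq:lacunary}
|f_s^{(m)}(r\zeta)|\ge c_m2^{n(m-s)}-O(1)\qquad\text{at }r=1-2^{-n},
\end{equation}
where $c_m>0$ does not depend on $\zeta$. So $f_s\notin Z_m(\zeta)$ when $s<m-1$.

For $s>0$, the harmonic symbol $F=2\operatorname{Re}f_s$ is continuous on $\overline\D$ and $PF=f_s$. If $s<1$, then $F=\bar F$ is rough and all of Corollary C applies. Parts (a) and (b) hold for every $s>0$, by Theorem \ref{T:higher} and Proposition \ref{P:Rm}.
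\end{example}

\begin{example}
Let $F$ be the indicator function of the sector $0<\arg z<\theta$, where $0<\theta<2\pi$. Then
\[
PF(z)=\frac\theta{2\pi}+\frac1{\pi i}\sum_{k\ge1}\frac{k+1}{k(k+2)}\,(1-e^{-ik\theta})\,z^k.
\]
This function is unbounded along the radii to $1$ and $e^{i\theta}$, so both points lie in $R(F)=R(\bar F)$. By Proposition \ref{P:few}, if $F$ and $G$ are indicator functions of any two proper sectors, then $T_FT_G\ne T_H$ for every $H\in L^1$.
\end{example}

Next we show that our hypotheses hold for typical symbols.

\begin{proposition}\label{P:generic}
(a) The set of $F$ such that $F$ and $\bar F$ are rough contains an open dense subset of $L^\infty$.

(b) Let $N\ge1$. Let $X=C^k(\overline\D)$ with $k\ge0$, or let $X=L^\infty$ and $k=0$. For $(F_1,\ldots,F_N)$ in a residual subset of $X^N$, the functions $PF_1,\ldots,PF_N$ are linearly independent modulo $Z_{k+2}(\zeta)$ for every $\zeta\in D$.
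\end{proposition}

\begin{proof}
(a) Put $s_\zeta(F)=\limsup_{r\to1}(1-r)^2|(PF)''(r\zeta)|$. This is a seminorm, and $s_\zeta(F)\le C\|F\|_\infty$ with $C$ independent of $\zeta$. Let $U$ be the set of $F$ such that $\{\zeta:s_\zeta(F)\ge\delta\}$ is thick for some $\delta>0$. Then $U$ is open and consists of rough symbols.

The function $f_0$ of Example \ref{E:lacunary} is a Bloch function, so $\Phi=(1-|z|^2)(2f_0+zf_0')$ is bounded. Since $P((1-|z|^2)z^j)=z^j/(j+2)$, we have $P\Phi=f_0$. By \eqref{Eq:lacunary}, $s_\zeta(\Phi)\ge c_2$ on $D$. For $F\in L^\infty$ and $\varepsilon>0$ it follows that
\[
s_\zeta(F)+s_\zeta(F+\varepsilon\Phi)\ge c_2\varepsilon,\qquad\zeta\in D.
\]
If $D$ is a union of two sets, then one of them is thick. Hence $F\in U$ or $F+\varepsilon\Phi\in U$, and $U$ is dense. The required set is $\{F:F\in U,\ \bar F\in U\}$.

(b) As $D$ is countable, we may fix $\zeta$. For $n\geq1$, let $B_n$ be the set of $N$-tuples for which some unit vector $(\gamma_j)\in\C^N$ satisfies
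\[
\sup_{0\le r<1}(1-r)\Big|\sum_j\gamma_j(PF_j)^{(k+2)}(r\zeta)\Big|\le n.
\]
The set $B_n$ is closed, by compactness of the unit sphere. It suffices to show that it has empty interior.

The holomorphic functions $\Phi_j=(1-\bar\zeta z)^{k+j/(N+1)}$, $1\le j\le N$, belong to $X$. They are linearly independent modulo $Z_{k+2}(\zeta)$. Choose linear functionals $\sigma_i$ vanishing on $Z_{k+2}(\zeta)$ with $\sigma_i(\Phi_j)=\delta_{ij}$. Given any $(F_j)$, the matrix $(\sigma_i(PF_j)+t\delta_{ij})$ is invertible for all but finitely many $t$. For these $t$, the $N$-tuple $(F_j+t\Phi_j)$ is not in $B_n$.
\end{proof}

Taking $N=1$ in (b) and using Proposition \ref{P:Rm}, we obtain the assertions about $C(\overline\D)$ and $C^k(\overline\D)$ made in the Introduction. For $k=0$ and general $N$, part (b) and \eqref{Eq:freeze} rule out the second alternative of Theorem A. Thus, for typical bounded or continuous $F_1,\ldots,F_N$, the sum $\sum_jT_{F_j}T_{G_j}$ is a finite rank perturbation of a Toeplitz operator if and only if all the bounded symbols $G_j$ are holomorphic.

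The last two examples show that Theorem A and Theorem B fail as soon as the Zygmund threshold is reached.

\begin{example}\label{E:sharpA}
Let $f\in\Lambda_*$, and put
\[
h=-\frac{(z^3f)''}{4z},\qquad\Psi=(1-|z|^2)^2h.
\]
We have $h=O((1-|z|)^{-1})$ and, by Cauchy's estimate, $h'=O((1-|z|)^{-2})$. Hence $\Psi$ is Lipschitz on $\overline\D$ and vanishes on $\T$. Since $P((1-|z|^2)^2z^j)=2z^j/((j+2)(j+3))$, we have $P\Psi=-f/2$. Define bounded symbols
\[
F=z\,\partial\Psi-\Psi,\qquad H=\partial\Psi.
\]
For $v\in\C[z]$ and $j\ge0$, integration by parts gives
\[
\int_\D Fz^j\bar v\,dA=-(j+2)\int_\D\Psi z^j\bar v\,dA,\qquad\int_\D Hz^{j+1}\bar v\,dA=-(j+1)\int_\D\Psi z^j\bar v\,dA,
\]
and also $\int H\bar v\,dA=0$. The first formula with $j=0$ shows that $PF=f$. Because $T_{\bar z}1=0$ and $T_{\bar z}z^{j+1}=\frac{j+1}{j+2}z^j$, these formulas show that
\[
T_FT_{\bar z}=T_H.
\]
\end{example}

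\begin{example}
Keep the notation of Example \ref{E:sharpA}, with $f\ne0$, so that $h\neq0$. For $u\in\C[z]$, formula \eqref{Eq:derivative} and integration by parts give
\[
(T_{\bar\Psi}u)'=-T_{\overline{z^2\partial\Psi}}\,u.
\]
Similarly, $T_{\partial\Psi}v=-T_\Psi(v')$ whenever $v'\in A^2$. Therefore
\[
T_\Psi\,T_{\overline{z^2\partial\Psi}}-T_{\partial\Psi}\,T_{\bar\Psi}=0.
\]
In the notation of Theorem B, $PF_1=P\bar G_2=-f/2$ is an arbitrary nonzero Zygmund function. Yet the conclusion of that theorem fails. To see this, let $a\in\C$ and put $d=h'-ah$. Then
\[
F_2-aF_1=\partial\Psi-a\Psi=d-2(h+zd)\,\bar z+z(2h+zd)\,\bar z^2.
\]
If this function were conjugate holomorphic, its three holomorphic coefficients would be constant. The last one vanishes at the origin, so $2h=-zd$. The middle coefficient would then be $-zd$, which forces $d=0$. Hence $h=0$, a contradiction.
\end{example}

\end{document}
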